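\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\CC}{\mathcal C}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Nonexistence of pure NLS solitons]{On the nonexistence of pure solitons for nonlinear Schr\"odinger equations in an inhomogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlinear Schr\"odinger equations with a position-dependent nonlinearity in dimensions one and two. We prove that the medium cannot accelerate, slow down or reflect the whole mass of an incoming soliton. The result is not perturbative. It implies that the passage of a soliton through a slowly varying step is always inelastic, as conjectured by Mu\~noz. On the line we also show that a soliton which emerges pure has kept its velocity, scaling, position and phase.
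\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t+\Delta u+f(x,y,|u|^2)u=0,\qquad (x,y)\in\R\times\R^{d-1},\quad d\in\{1,2\},
\end{equation}
where the variable $y$ is absent if $d=1$. The main example is
\begin{equation}\label{aNLS}
iu_t+\Delta u+a(\ve x)|u|^{m-1}u=0,\qquad 1<m<1+\tfrac4d,\quad \ve>0 .
\end{equation}
For bounded $a$, the $H^1$ solutions of \eqref{aNLS} are global and bounded in $H^1$, and they conserve the mass and the energy \cite{Caz},
$$
M=\int|u|^2,\qquad E_a[u]=\frac12\int|\nabla u|^2-\frac1{m+1}\int a(\ve x)|u|^{m+1}.
$$
The momentum $P[u]=\ima\int\bar uu_x$ satisfies
\begin{equation}\label{dP}
\frac{d}{dt}P[u]=\frac{2\ve}{m+1}\int a'(\ve x)|u|^{m+1}.
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^m=0$, and let $Q_c=c^{1/(m-1)}Q(\sqrt c\,\cdot)$. For $a\equiv1$ and $v_0>0$, equation \eqref{aNLS} has the \emph{soliton} solution
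$$
S(t,x,y)=Q(x-v_0t,y)\,e^{i(v_0x/2+(1-v_0^2/4)t)} .
$$

\subsection{Statement of the problem, historical review}
Suppose that
\begin{equation}\label{ainc}
a\in C^1(\R),\qquad 0<a'(r)\le Ke^{-\mu|r|},\qquad a(-\infty)=1,\quad a(+\infty)=2,
\end{equation}
and send the soliton $S$ towards the step. Adiabatic perturbation theory, which goes back to Kaup and Newell \cite{KN}, predicts that for small $\ve$ it adjusts its shape and leaves with a velocity $v_\infty>v_0$ fixed by the conservation laws.

Mu\~noz \cite{Mu1} justified this picture for all times, for $m\ge2$, small $\ve$ and sufficiently regular $a$. He constructed a unique solution with $\|u(t)-S(t)\|_{H^1}\to0$ as $t\to-\infty$. For large positive times it is a modulated soliton of velocity $v_\infty$ plus a remainder of size $O(\ve)$ in $H^1$, or $O(\ve^2)$ if $d=1$ and $m\ge3$. He also showed that a decreasing step reflects a slow soliton, with the same accuracy.

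The solution is called \emph{pure} if the remainder tends to zero as $t\to+\infty$. Mu\~noz conjectured that this never happens and left the question open \cite[\S1.6]{Mu1}. We answer it here.

\subsection{Setting and hypotheses}
We assume that $f$ is real, that $f$ and $\partial_xf$ are continuous, and that for some $1<m<5$ and $K,\mu>0$,
\begin{equation}\label{H}
|f(x,y,r^2)|\le Kr^{m-1},\qquad |\partial_xf(x,y,r^2)|\le Ke^{-\mu|x|}r^{m-1}\qquad(r\ge0).
\end{equation}
There is no sign, monotonicity or smallness condition. A \emph{bounded solution} of \eqref{NLS} is a solution $u\in C(\R,H^1(\R^d))$ with $\sup_t\|u(t)\|_{H^1}<\infty$. Its mass is conserved.

Given $v_1<v_2$, we say that $u$ is \emph{incoming with velocities in $[v_1,v_2]$} if, for some $K,\mu>0$,
\begin{equation}\label{I}
\|u(t)\|_{H^1(\{x>v_1t\})}+\|u(t)\|_{H^1(\{x<v_2t\})}\le Ke^{-\mu|t|}\qquad\text{for all }t\le0 .
\end{equation}
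If $u-S$ decays exponentially in $H^1$ as $t\to-\infty$, then \eqref{I} holds whenever $v_1<v_0<v_2$. The same applies to a sum of solitons with velocities in $(v_1,v_2)$.

\subsection{Previous analytic results}
The motion of a soliton in a slowly varying potential was described on long finite time intervals in \cite{BJ,FGJS,HZ}. Fast solitons are split by a delta potential \cite{HMZ}. For generalized KdV equations, inelasticity was proved by Martel and Merle for collisions \cite{MM1,MM2}, and by Mu\~noz for slowly varying media \cite{Mu3}. These proofs use monotonicity formulas specific to KdV.

The preprint \cite{Mu2} announces a lower bound of order $\ve^2$ for the remainder in \eqref{aNLS}, when $d=1$, $m\in\{3\}\cup[4,5)$ and $\ve$ is small. The bound is deduced from Theorem 1.4 there. That theorem places $u(t)$ within $O(\ve^3)$ in $H^1$ of a soliton with the predicted scaling and a velocity $\tilde v_\infty>0$ such that $|\tilde v_\infty-v_\infty|\gtrsim\ve^2$. However, conservation of energy and the $O(\ve^3)$ bound give $|\tilde v_\infty^2-v_\infty^2|\lesssim\ve^3$. These two estimates are incompatible for small $\ve$, so we regard the problem as open and use nothing from \cite{Mu2}.

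The closest rigidity theorem is due to Escauriaza, Kenig, Ponce and Vega \cite{EKPV}: a solution vanishes if it decays at a large enough exponential rate around a straight line, uniformly in time. We assume no such decay. It will be a consequence of the change of velocity.

\subsection{Main Results}

\begin{thma}[Persistence of the incoming velocities]
Assume \eqref{H}. Let $u\not\equiv0$ be a bounded solution of \eqref{NLS} which is incoming with velocities in $[v_1,v_2]$. Then
$$
\liminf_{t\to+\infty}\int_{x<wt}|u(t)|^2>0\quad\text{for all }w>v_2,\qquad
\liminf_{t\to+\infty}\int_{x>wt}|u(t)|^2>0\quad\text{for all }w<v_1 .
$$
\end{thma}

Nothing is assumed about the form of $u$ for positive times. For the step \eqref{ainc}, no rate of convergence is needed in the past either.

\begin{corb}[The interaction with a step is inelastic]
Assume \eqref{ainc}, and let $\ve>0$ and $v_0>0$ be arbitrary. Let $u$ be a solution of \eqref{aNLS} with $\|u(t)-S(t)\|_{H^1}\to0$ as $t\to-\infty$. Then
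$$
\liminf_{t\to+\infty}\int_{x<wt}|u(t)|^2>0\qquad\text{for all }w>v_0.
$$
Moreover, for every $v>v_0$ and every real $W\in H^1(\R^d)$,
\begin{equation}\label{defect}
\liminf_{t\to+\infty}\ \inf_{\rho\in\R^d,\ \Gamma\in\R}\big\|u(t)-W(\cdot-\rho)e^{i(vx/2+\Gamma)}\big\|_{H^1}>0 .
\end{equation}
\end{corb}

Taking $v=v_\infty$, we see that there is no pure solution in the sense of \cite[Definition 1.1]{Mu1}. The remainders in Theorems A and B of \cite{Mu1} stay bounded away from zero.

\begin{rem}[Reflection and deflection]
The reflected solution of \cite[Theorem A$'$]{Mu1} converges exponentially to $S$ as $t\to-\infty$ \cite[Proposition 4.1]{Mu1}. By Theorem A it is not pure either: for each $w<v_0$, a positive amount of mass crosses the barrier and stays ahead of $x=wt$. If $d=2$ and the spatial gradient of $f$ is exponentially localized, Theorem A applies in every direction. Hence a deflection of a soliton by such a defect is never elastic.
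\end{rem}

A soliton crossing a localized inhomogeneity may recover its initial velocity. On the line we treat this case as well.

\begin{thmc}[Rigidity of pure solitons]
Let $d=1$ and $\ve=1$ in \eqref{aNLS}, with $a\in C^1(\R)$, $\inf a>0$, $|a'(x)|\le Ke^{-\mu|x|}$ and $a(-\infty)=1$. Let $u$ be a solution such that $\|u(t)-S(t)\|_{H^1}\le Ke^{-\mu|t|}$ for $t\le0$. Suppose that for some $A,c_+>0$, $v\in\R$ and functions $\rho,\Gamma$,
\begin{equation}\label{pure}
\lim_{t\to+\infty}\big\|u(t)-AQ_{c_+}(\cdot-\rho(t))e^{i(vx/2+\Gamma(t))}\big\|_{H^1}=0,
\end{equation}
where $A^{m-1}a(+\infty)=1$ if $v>0$. Then $a(+\infty)=1$ and
$$
\lim_{t\to+\infty}\|u(t)-S(t)\|_{H^1}=0 .
$$
If in addition $a\le1$, then $a\equiv1$.
\end{thmc}

\begin{rem}[What is not proved]
The results are qualitative: we obtain no lower bound in terms of $\ve$. Dimensions $d\ge3$ and linear potentials are not covered. If $a(+\infty)=1$ and $\sup a>1$, Theorem C leaves open the possibility of a soliton crossing with no shift at all.
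\end{rem}

\subsection{Main ideas of the proof}
We do not compute the radiation. Suppose instead that the mass in $\{x>wt\}$ tends to zero for some $w<v_1$. Then $u$ is asymptotically absent from a space-time region containing whole lines with an open set of velocities. Virial estimates show that $u$ decays exponentially in this region. By analytic continuation in the frequency, $u$ inherits any faster decay of the nonlinear term. So it decays at every exponential rate, and a maximum principle gives $u=0$.

The hardest case is $w<0$, which contains Corollary B after a reflection. The inhomogeneity then lies inside the region, and its force has the wrong sign in the virial identity. This is the obstruction to backward stability noted in \cite{Mu1}. We control the force by applying the same maximum principle along lines whose velocity decreases to zero.

Several ingredients have known sources. Exponential tails were used as an obstruction to elasticity in \cite{Mu3,MM2}. The maximum of a family of virial functionals is modelled on Graf's construction in $N$-body scattering \cite{Gr}, and our Gaussian weights are suggested by the bilinear virial identities of \cite{PV}. Propagating positive and negative frequencies in opposite time directions is an idea of \cite{KPV}. It leads to fundamental solutions of Faddeev type \cite{Fa}.

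\medskip\noindent{\bf Notation.} We write $\jap t=(1+t^2)^{1/2}$. The letters $C,c$ denote positive constants, which may depend on $u$ and may change from line to line. We use the same $K,\mu$ in \eqref{H} and \eqref{I}. For a function $\psi(t,x,y)$ we set
$$
n_\psi(t,x)=\|\psi(t,x,\cdot)\|_{L^2_y}\quad(n_\psi=|\psi|\text{ if }d=1),\qquad n=n_u .
$$

Section \ref{S2} reduces Theorem A to four propositions, which are proved in Sections \ref{S3} and \ref{S4}. Sections \ref{S5} and \ref{S6} contain the proofs of Corollary B and Theorem C.

\section{Proof of Theorem A}\label{S2}

The reflection $x\to-x$ preserves \eqref{H} and replaces $(v_1,v_2)$ by $(-v_2,-v_1)$. It therefore suffices to prove the second inequality of Theorem A. In Sections \ref{S2}--\ref{S4}, $u$ is a bounded solution satisfying \eqref{I}.

\step{Step 1. Preliminaries.} Put $\al=(m-1)/2\in(0,2)$ and $p=2/\al>1$.

\begin{lem}\label{basic}
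\begin{enumerate}
\item The function $n$ is bounded. For every interval $I$ of length at least $1$,
$$
\sup_In(t,\cdot)^4\lesssim\int_In(t,x)^2dx,\qquad\text{and}\qquad n(t,x)^{10}\lesssim\int_t^{t+1}n(t',x)^2dt' .
$$
\item There is $\omega(t,x)\ge0$, bounded in $L^\infty_tL^p_x$, such that
$$
n_{fu}\le Kn^{1+\al}\omega,\qquad \int|u|^{m+1}dy\le n^{2+\al}\omega .
$$
\item $\|xu(t)\|_{L^2}\lesssim\jap t$ for all $t\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $|n_x|\le n_{u_x}$, the function $n(t,\cdot)$ is bounded in $H^1(\R)$. This gives the first two claims. Next, $u$ is bounded in $H^1$ and Lipschitz in time in $H^{-1}$. Hence it is $\frac18$-H\"older in time in $H^{3/4}\subset L^\infty_xL^2_y$. So $n(t',x)\ge n(t,x)/2$ for $0\le t'-t\le c\,n(t,x)^8$.

(2) Take $\omega=n^\al$ if $d=1$ and $\omega=n_{u_y}^\al$ if $d=2$. In both cases $\|u\|_{L^\infty_y}^{m-1}\le n^\al\omega$.

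(3) For $\chi=\min((x-v_1t)_+,L)$, the local conservation of mass gives
$$
\frac d{dt}\|\chi u\|_{L^2}\le(|v_1|+2)\|u\|_{H^1(\{x>v_1t\})} .
$$
Integrate from $-\infty$ using \eqref{I}, and let $L\to\infty$. The weight $(v_2t-x)_+$ is treated in the same way.
\end{proof}

For $w\in\R$ we define
$$
M_w(t)=\int_{x>wt}|u(t)|^2,\qquad \CC(w)=\{t\ge0,\ x\ge wt\}\cup\{t\le0,\ x\ge v_1t\}.
$$
The following condition says that the force exerted by the medium is negligible in $\{x>wt\}$:
\begin{equation}\tag{F$_w$}
\int_{x>wt}e^{-\mu|x|}|u(t)|^{m+1}=O(t^{-N})\quad\text{as }t\to+\infty,\text{ for every }N.
\end{equation}
It always holds if $w>0$, and it is preserved when $w$ increases.

\step{Step 2. Decay in the empty region.}

\begin{prop}[Algebraic decay]\label{Palg}
Suppose that $w\ne0$ and $\liminf_{t\to+\infty}M_w(t)=0$. Then $M_{w'}(t)\to0$ for every $w'>w$. If {\rm(F$_w$)} holds, then $M_{w'}(t)\lesssim t^{-\beta}$ for some $\beta>0$.
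\end{prop}

\begin{prop}[Exponential decay]\label{Pexp}
Suppose that $M_w(t)\to0$ and that {\rm(F$_w$)} holds. Then for every $w'>w$ there is $c>0$ such that
\begin{equation}\label{expdec}
n(t,x)\lesssim e^{-c(|t|+|x|)}\quad\text{on }\CC(w').
\end{equation}
\end{prop}

\begin{prop}[Control of the force]\label{Pforce}
If $w<0$ and $M_w(t)\to0$, then {\rm(F$_w$)} holds.
\end{prop}

Applying these three results with slightly increasing values of $w$, we obtain for every $w\in\R$
\begin{equation}\label{summary}
\liminf_{t\to+\infty}M_w(t)=0\quad\Longrightarrow\quad\eqref{expdec}\text{ holds for every }w'>w.
\end{equation}
No relation between $w$ and $v_1$ is needed so far.

\step{Last step. Rigidity.}

\begin{prop}\label{Prig}
If \eqref{expdec} holds for some $w'<v_1$, then $u\equiv0$.
\end{prop}

If $\liminf M_w=0$ for some $w<v_1$, then \eqref{summary} and Proposition \ref{Prig} give $u\equiv0$. This proves Theorem A. \qed

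\section{Proof of Propositions \ref{Palg} and \ref{Pexp}}\label{S3}

\step{Step 1. A virial inequality.}
Let $\gamma(z)=(2\pi)^{-1/2}e^{-z^2/2}$, and define $G$ by $G''=\gamma$ and $G(-\infty)=G'(-\infty)=0$. Then $0<G'<1$, $0\le G(z)-z_+\lesssim1$ and $G-zG'=\gamma$. Given $\si,R\in\R$ and a smooth function $b(t)>0$, put
$$
z=\frac{x-\si t-R}{b(t)},\qquad h=b\,G(z),\qquad\varphi=h_{xx}^{1/2}\,n .
$$
A computation gives
\begin{equation}\label{hder}
h_t=-\si G'+b'\gamma,\quad h_x=G',\quad h_{xx}=\frac\gamma b,\quad h_{tt}-\frac{h_{tx}^2}{h_{xx}}=bb''h_{xx},\quad(\log h_{xx})_{xx}=-\frac1{b^2}.
\end{equation}
We consider
$$
J(t)=\frac d{dt}\int h|u|^2=\int h_t|u|^2+2\ima\int h_x\bar uu_x .
$$

\begin{lem}\label{virial}
There is $C_0$, independent of $\si,R,b$, with the following property. For every time $t$ and every interval $\Omega\subset\R$, with $\delta=\sup_\Omega n(t,\cdot)$,
$$
J'(t)\ge\int\varphi_x^2+\big(bb''-b^{-2}-C_0\delta^\al\big)\int\varphi^2-C_0\sup_{x\notin\Omega}h_{xx}-C_0\int G'(z)e^{-\mu|x|}|u|^{m+1}.
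$$
\end{lem}

\begin{proof}
Let $F(x,y,r)=\int_0^rf(x,y,r')dr'$. The virial identity, which holds for $H^1$ solutions by regularization, reads
\begin{align*}
J'={}&\int\Big(h_{tt}|u|^2+4h_{tx}\ima(\bar uu_x)+4h_{xx}|u_x|^2-h_{xxxx}|u|^2\Big)\\
&-2\int h_{xx}(f|u|^2-F)+2\int h_x\,\partial_xF,
\end{align*}
where $\partial_xF$ is the derivative in the first argument. By \eqref{hder}, the first three terms of the integrand add up to
$$
h_{xx}\big|2u_x+i\theta u\big|^2+bb''h_{xx}|u|^2,\qquad\theta=h_{tx}/h_{xx}.
$$
Since $nn_x=\operatorname{Re}\int\bar u(u_x+i\theta u/2)dy$, we have $\int|2u_x+i\theta u|^2dy\ge4n_x^2$. An integration by parts gives
$$
\int\big(4h_{xx}n_x^2-h_{xxxx}n^2\big)=4\int\varphi_x^2+\int(\log h_{xx})_{xx}\varphi^2 .
$$
Hence the first line of $J'$ is at least $4\int\varphi_x^2+(bb''-b^{-2})\int\varphi^2$.

By \eqref{H}, the integral containing $\partial_xF$ is bounded by the last term in the statement. The remaining integral is at most $C\int h_{xx}|u|^{m+1}$. Its part outside $\Omega$ is at most $C\sup_{x\notin\Omega}h_{xx}$. By Lemma \ref{basic} and the Gagliardo--Nirenberg and Young inequalities, its part in $\Omega$ is at most
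$$
C\delta^\al\int\varphi^2\omega\le C\delta^\al\|\varphi\|_{L^2}^{2-1/p}\|\varphi_x\|_{L^2}^{1/p}\le3\|\varphi_x\|_{L^2}^2+C_0\delta^\al\|\varphi\|_{L^2}^2 .
$$
In the last step we used that $\delta$ is bounded.
\end{proof}

\step{Step 2. Proof of Proposition \ref{Palg}.}

\begin{lem}\label{graf}
Assume {\rm(F$_w$)}. Then the limit
$$
\ell(\si)=\lim_{t\to+\infty}\frac1t\int(x-\si t)_+|u(t)|^2
$$
exists for every $\si>w$. If $\ell(\si_1)=0$ for some $\si_1>w$, then $M_{w'}(t)\lesssim t^{-\al/16}$ for every $w'>\si_1$.
\end{lem}

\begin{proof}
Take $b=\sqrt t$ and $R=0$, and let $H(t,\si)=\int h|u|^2$. Then
$$
0\le H(t,\si)-\int(x-\si t)_+|u|^2\lesssim\sqrt t,\qquad -Mt\le\partial_\si H\le0 .
$$
Fix $\si>w$ and $\kappa$ so large that $\si-M/\kappa>w$. Define
$$
\Phi(t)=\max_{\si'\in\R}\big[H(t,\si')-\kappa(\si'-\si)^2t\big].
$$
Every maximizer $\si_*$ satisfies $|\si_*-\si|\le M/\kappa$, and
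\begin{equation}\label{PhiH}
0\le\Phi(t)-H(t,\si)\le M^2t/(4\kappa).
\end{equation}

Fix a large $t$ and a maximizer $\si_*$, and let $h,\varphi$ correspond to $\si_*$. Maximality gives, for all $L>0$,
\begin{equation}\label{second}
\int\big[h(t,x+L)+h(t,x-L)-2h(t,x)\big]n^2dx\le\frac{2\kappa L^2}t .
\end{equation}
Letting $L\to0$ we get $\int\varphi^2\le2\kappa/t$. Now take $L=t^{3/4}$ and $\Omega=\{|x-\si_*t|\le L/2\}$. The bracket in \eqref{second} equals $\int(L-|x'|)_+h_{xx}(t,x+x')dx'$. It is nonnegative, and at least $cL$ on $\Omega$. Thus $\int_\Omega n^2\lesssim t^{-1/4}$, and $\sup_\Omega n\lesssim t^{-1/16}$.

Outside $\Omega$ we have $h_{xx}\lesssim e^{-\sqrt t/8}$. For $x\le wt$ we have $G'(z)\lesssim e^{-ct}$. Since $bb''-b^{-2}=-5/(4t)$, Lemma \ref{virial} and (F$_w$) yield
$$
\partial_t^2H(t,\si_*)\ge-Ct^{-1-\beta},\qquad\beta=\al/16 .
$$
The $C^2$ function $t'\mapsto H(t',\si_*)-\kappa(\si_*-\si)^2t'$ touches the continuous function $\Phi$ from below at $t$. Therefore $\Phi-C't^{1-\beta}$ has a nonnegative lower symmetric second derivative at every large $t$, so it is convex there. It is $O(t)$ by Lemma \ref{basic}(3), and hence $\Phi(t)/t$ converges. Since $\kappa$ is arbitrarily large, \eqref{PhiH} shows that $\ell(\si)$ exists.

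Suppose that $\ell(\si_1)=0$. Take $\si\in(\si_1,w')$ and $\kappa$ with $\si-M/\kappa>\si_1$. Then $\Phi(t)\le H(t,\si_1)=o(t)$, so the convex function $\Phi-C't^{1-\beta}$ is nonincreasing. Consequently
$$
(w'-\si)\,t\,M_{w'}(t)\le H(t,\si)\le\Phi(t)\lesssim t^{1-\beta}.\qedhere
$$
\end{proof}

Now let $M_w(t_j)\to0$ for some $t_j\to+\infty$. For $\si>w$, Lemma \ref{basic}(3) gives $t^{-1}\int(x-\si t)_+|u|^2\lesssim M_w(t)^{1/2}$. If (F$_w$) holds, in particular if $w>0$, then $\ell(\si)=0$ for all $\si>w$ and Lemma \ref{graf} proves the proposition.

It remains to show that $M_{w'}\to0$ when $w<w'<0$. Lemma \ref{graf}, applied to $u(t,-x,y)$, shows that
$$
D(t)=\int\frac{(w't-x)_+-(wt-x)_+}{(w'-w)t}\,|u(t)|^2
$$
has a limit. Since $M-M_w\le D\le M-M_{w'}$, this limit is $M$, and $M_{w'}\to0$. \qed

\step{Step 3. A weight at distance $R$.}
We turn to Proposition \ref{Pexp}. We may increase $w$ slightly. Thus, by Proposition \ref{Palg}, we assume that $w\ne0$ and $M_w(t)\lesssim t^{-\beta}$. By Lemma \ref{basic}, $n\lesssim(\jap t/\jap x)^{1/2}$ everywhere. By the same lemma and \eqref{I}, $n\lesssim\jap t^{-\beta/4}$ on $\CC(w)$. So for some $\beta_1\in(0,1]$,
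\begin{equation}\label{poly}
n^\al\lesssim(1+|t|+|x|)^{-\beta_1}\quad\text{on }\CC(w).
\end{equation}
Fix $\si\in(w,w')$ and $0<c_1\le\min(\frac14,\si-w)$, and let $\delta_0=\frac14(1+|\si|+|v_1|)^{-1}$. For large $R$ and $t\ge-\delta_0R$ put
$$
\tau=R+t,\qquad\Omega_R(t)=[\si t+R-c_1\tau,\,+\infty),\qquad
\mathcal I(R)=\int_{-\delta_0R}^\infty\int_{x\in\Omega_R(t)}e^{-\mu|x|}|u|^{m+1}.
$$
We have $\tau\ge3R/4$. For $x\in\Omega_R(t)$,
\begin{equation}\label{geom}
x\ge wt+\tfrac34R\quad\text{if }t\ge0,\qquad x\ge\max(0,v_1t)+\tfrac12R\quad\text{if }t\le0 .
\end{equation}
In particular $(t,x)\in\CC(w)$ and $|t|+|x|\gtrsim\tau$.

\begin{lem}\label{wall}
Let $C_1>0$. If $R=x_0-\si t_0$ is large and $-\delta_0R\le t_0\le C_1R$, then
\begin{equation}\label{wallest}
\int_{t_0}^{t_0+1}\sup_{|x-x_0|\le1}n(t,x)^2\,dt\lesssim R^2\big(\exp(-cR^{\beta_1})+\mathcal I(R)\big).
\end{equation}
\end{lem}

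\begin{proof}
Let $\vartheta=\beta_1/2$ and $k^2=c_2R^{\beta_1}$, with $c_2$ small. We use Lemma \ref{virial} with $\Omega=\Omega_R(t)$ and
$$
b=k^{-1}\big(2\tau-R^\vartheta\tau^{1-\vartheta}\big).
$$
Then $\tau/(2k)\le b\le2\tau/k$, $|b'|\lesssim1$, and $bb''\ge ck^{-2}(R/\tau)^\vartheta$. By \eqref{poly},
$$
b^{-2}+C_0\delta^\al\lesssim\big(k^2R^{-2}+R^{-\beta_1}\big)(R/\tau)^\vartheta .
$$
So for small $c_2$ the coefficient of $\int\varphi^2$ is at least $\frac c2k^{-2}(R/\tau)^\vartheta$.

Outside $\Omega_R(t)$ we have $z\le-c_1k/2$, and therefore $G'(z)+\gamma(z)+h_{xx}\lesssim e^{-c_1^2k^2/8}$. It follows that
$$
|J(t)|\lesssim\|u(t)\|_{L^2(\{x\in\Omega_R(t)\})}+e^{-c_1^2k^2/8}.
$$
We integrate from $-\delta_0R$ to $T=R\exp(c_1^2k^2/16)$. The two boundary terms are controlled by \eqref{I} and by the decay of $M_w$. We obtain
$$
\int_{-\delta_0R}^T\!\int\Big(\varphi_x^2+k^{-2}(R/\tau)^\vartheta\varphi^2\Big)
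\lesssim e^{-\mu\delta_0R}+T^{-\beta/2}+Te^{-c_1^2k^2/8}+\mathcal I(R)\lesssim e^{-ck^2}+\mathcal I(R).
$$
For $t\in[t_0,t_0+1]$ we have $k^{-2}(R/\tau)^\vartheta\gtrsim1/R$. If also $|x-x_0|\le1$, then $|z|\lesssim1$ and $h_{xx}\gtrsim1/R$. The inequality $\sup\varphi^2\lesssim\int(\varphi_x^2+\varphi^2)$ now gives \eqref{wallest}.
\end{proof}

\step{Step 4. End of proof of Proposition \ref{Pexp}.}
Let $(t_0,x_0)\in\CC(w')$ be far from the origin, and let $R=x_0-\si t_0$. If $t_0<0$ and $R<|t_0|/\delta_0$, then $|x_0|\lesssim|t_0|$ and \eqref{expdec} follows from \eqref{I}. In all other cases $R\approx|t_0|+|x_0|$ and Lemma \ref{wall} applies. By Lemma \ref{basic}(1),
\begin{equation}\label{point}
n(t_0,x_0)^{10}\lesssim R^2\big(\exp(-cR^{\beta_1})+\mathcal I(R)\big).
\end{equation}

By \eqref{geom}, $\Omega_R(t)\subset\{x\ge R/2\}$ for $t\le cR$. For $t\ge cR$ we use (F$_w$). This gives $\mathcal I(R)=O(R^{-N})$ for all $N$. Hence $n$ decays faster than any power on $\CC(w')$, for every $w'>w$. After increasing $w$ slightly once more, we may take $\beta_1=1$. By \eqref{point}, it remains to prove that $\mathcal I(R)\lesssim e^{-cR}$ for one admissible value of $c_1$.

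If $w>0$, this follows from \eqref{geom}. If $w<0$, we may assume that $w<\si<w'<0$. For $0<\eta<\min(1,|w'|)$ put
$$
n_*(t)=\sup_{|x|\le\eta t}n(t,x),\qquad Y(T)=\int_T^\infty n_*(t)^2dt .
$$
The function $Y$ decays faster than any power, and $n_*(t)^{10}\lesssim Y(t)$. The set $\Omega_R(t)$ meets $\{|x|\le\eta t\}$ only if
$$
t\ge t_R:=\frac{(1-c_1)R}{|\si|+c_1+\eta}.
$$
The rest of $\Omega_R(t)$ contributes $O(e^{-cR})$ to $\mathcal I(R)$. Since $\int e^{-\mu|x|}\omega\,dx\lesssim1$,
\begin{equation}\label{IY}
\mathcal I(R)\lesssim e^{-cR}+\int_{t_R}^\infty n_*^{2+\al}dt\lesssim e^{-cR}+Y(t_R)^{1+\al/10}.
\end{equation}
If $|x_0|\le\eta t_0$ and $R=x_0-\si t_0$, then $t_R\ge qt_0$, where
$$
q=\frac{(1-c_1)(|\si|-\eta)}{|\si|+c_1+\eta}<1 .
$$
Choose $c_1$ and $\eta$ so small that $1/q<1+\al/20$. We cover $\{t\ge T,\ |x|\le\eta t\}$ by the boxes in \eqref{wallest}, using $O(t_0)$ boxes for each $t_0\in T+\mathbb N$. By \eqref{IY} and the rapid decay of $Y$,
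$$
Y(T)\lesssim\sum_{t_0\in T+\mathbb N}t_0^3\big(e^{-ct_0}+Y(qt_0)^{1+\al/10}\big)\lesssim e^{-cT/2}+Y(qT)^{1+\al/20}.
$$
Thus there are $T_1,c'>0$ such that $Y(qT_1)<1$ and
$$
Y(T)\le\tfrac12e^{-c'T}+\tfrac12Y(qT)^{1/q}\qquad\text{for }T\ge T_1.
$$
Take $c''\in(0,c']$ such that $Y(T)\le e^{-c''T}$ on $[qT_1,T_1]$. By induction the same bound holds on each interval $[q^{1-j}T_1,q^{-j}T_1]$, $j\ge1$. Now \eqref{IY} gives $\mathcal I(R)\lesssim e^{-cR}$. \qed

\section{Proof of Propositions \ref{Pforce} and \ref{Prig}}\label{S4}

For $\si\in\R$ and $\nu>0$ we write $s_{\si,\nu}=x-\si t+\nu|t|$. In this section $\psi\in C(\R,L^2)\cap L^\infty(\R,H^1)$ is a solution of
$$
i\psi_t+\Delta\psi=g\in L^\infty(\R,L^2).
$$

\step{Step 1. The linear equation.}

\begin{lem}\label{linear}
Let $s=s_{\si,\nu}$ and $\la_0,\Lambda>0$. Assume that
$$
n_\psi\lesssim e^{-\la_0s},\qquad\sup_t\int e^{\la s}n_g\,dx<\infty\quad\text{for all }\la\in(0,\Lambda).
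$$
\begin{enumerate}
\item For $0<\la<\Lambda$ and $0<\nu'<\nu$, one has $n_\psi\lesssim e^{-\la s_{\si,\nu'}}$.
\item Let $0<\la_1<\la_2<\Lambda$ and $N'\ge0$. For every $(t_0,x_0)$, with $\tau=t-t_0$ and $X=x-x_0-\si\tau$,
\begin{equation}\label{green}
n_\psi(t_0,x_0)\le C\iint|\tau|^{-1/2}\jap{\la_1^2\tau}^{-N'}\big(e^{\la_1X}+e^{\la_2X}\big)n_g(t,x)\,dx\,dt .
\end{equation}
The constant $C$ depends only on $N'$ and $\la_2/\la_1$.
\item If $d=1$ and $\si=0$, then $\iint e^{\la x-i\la^2t}g\,dx\,dt=0$ for $0<\la<\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
A Galilean transformation reduces the proof to $\si=0$. If $d=2$, we apply $e^{-it\partial_y^2}$ to $\psi$ and $g$. This preserves $n_\psi$ and $n_g$, and leaves the equation $i\psi_t+\psi_{xx}=g$ for functions with values in $L^2_y$.

\emph{Representation for small $\la$.} Let $\zeta=\xi+i\la$ with $0<\la<\min(\la_0,\Lambda)$, and put $\hat\psi(t,\zeta)=\int e^{-ix\zeta}\psi\,dx$. Since $n_\psi$ is bounded, the hypotheses give $\int e^{\la x}(n_\psi+n_g)dx\lesssim e^{-\la\nu|t|}$. Moreover,
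\begin{equation}\label{ode}
\partial_t\big(e^{it\zeta^2}\hat\psi\big)=-ie^{it\zeta^2}\hat g,\qquad|e^{it\zeta^2}|=e^{-2\la\xi t}.
\end{equation}
We integrate \eqref{ode} over $t>0$ if $\xi>0$, and over $t<0$ if $\xi<0$. Fourier inversion and translation then give
\begin{equation}\label{rep}
\psi(t_0,x_0)=\iint E_\la(t-t_0,x-x_0)\,g(t,x)\,dx\,dt,
\end{equation}
where, for $t\ne0$,
$$
E_\la(t,x)=\frac{i\operatorname{sgn}t}{2\pi}\int_{\xi t>0}e^{it\zeta^2-ix\zeta}\,d\xi .
$$
The integrand equals $e^{\la x-i\la^2t}\,e^{i(t\xi^2-x\xi)}e^{-2\la|t\xi|}$. By van der Corput's lemma,
\begin{equation}\label{vdc}
|E_\la(t,x)|\le C|t|^{-1/2}e^{\la x}.
\end{equation}
This bound holds uniformly if a factor $e^{-\xi^2/L^2}$ is inserted. Letting $L\to\infty$ justifies the inversion.

\emph{Continuation in $\la$.} We have $|e^{it\zeta^2-ix\zeta}|\le e^{\la s}e^{-\la(\nu-2|\xi|)|t|}$. Hence
$$
B(\zeta)=\iint e^{it\zeta^2-ix\zeta}g\,dx\,dt
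$$
is holomorphic in the rectangle $|\xi|<\nu/2$, $0<\la<\Lambda$. Integrating \eqref{ode} over $\R$ shows that $B(i\la)=0$ for small $\la$. Therefore $B\equiv0$, which proves (3).

The integrand of $E_\la$ is holomorphic in $\zeta$, so $\partial_\la E_\la=(2\pi)^{-1}e^{\la x-i\la^2t}$. The derivative in $\la$ of the right side of \eqref{rep} is thus a multiple of $B(i\la)$, and it vanishes. We conclude that \eqref{rep} holds for all $\la\in(0,\Lambda)$.

\emph{Proof of (1).} Let $\si'=\pm\nu'$. Since $s_{\si',\nu-\nu'}\le s$, the above applies in the frame with velocity $\si'$. By \eqref{rep} and \eqref{vdc},
$$
n_\psi(t_0,x_0)\lesssim e^{-\la(x_0-\si't_0)}\int|t-t_0|^{-1/2}e^{-\la(\nu-\nu')|t|}dt\lesssim e^{-\la(x_0-\si't_0)} .
$$
The two choices of sign give (1).

\emph{Proof of (2).} Since $E_{r\la}(t,x)=rE_\la(r^2t,rx)$, we may assume that $\la_1=1$. Take $\chi\in C_c^\infty((1,\la_2))$ with $\int\chi=1$. Then \eqref{rep} holds with $E=\int\chi(\la)E_\la\,d\la$ in place of $E_\la$. For $|t|\le1$ we use \eqref{vdc}. For $|t|\ge1$ we integrate by parts $j\ge N'$ times in $\la$, using $\partial_\la e^{it\zeta^2}=-2t\zeta e^{it\zeta^2}$ and $|\zeta|\ge1$. This gives
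$$
|E(t,x)|\lesssim|t|^{-j}\jap x^{j}\max_{\la\in\operatorname{supp}\chi}e^{\la x}\int e^{-2|t\xi|}d\xi\lesssim|t|^{-j-1}\big(e^{x}+e^{\la_2x}\big),
$$
and \eqref{green} follows.
\end{proof}

\step{Step 2. Two consequences of superlinearity.}

\begin{lem}[Improvement of the rate]\label{raise}
Let $0<\Lambda\le\infty$ and $s=s_{\si,\nu}$. Assume that $n_\psi\lesssim e^{-\la_0s}$ for some $\la_0>0$, and that
$$
n_g\le Kn_\psi^{1+\al}\omega+r,\qquad\sup_t\int e^{\la s}r\,dx<\infty\quad\text{for all }\la\in(0,\Lambda).
$$
Then for every $\la_*\in(0,\Lambda)$ there is $\nu'>0$ such that, for $0<\la\le\la_*$,
$$
n_\psi\lesssim e^{-\la s_{\si,\nu'}},\qquad\sup_t\int e^{\la s_{\si,\nu'}}n_g\,dx<\infty .
$$
\end{lem}

\begin{proof}
We have $n_\psi^{1+\al}\lesssim\min(1,e^{-(1+\al)\la_0s})$. By H\"older's inequality, Lemma \ref{linear} applies with $\Lambda$ replaced by $\min(\Lambda,(1+\al)\la_0)$. So we may replace $\nu$ by $\nu/2$, and $\la_0$ by any number below this minimum. Decreasing $\nu$ preserves the hypothesis on $r$. Finitely many such steps reach $\la_*$.
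\end{proof}

\begin{lem}[Absorption at a maximum]\label{absorb}
Let $\la>0$, $N\ge0$, $N'=3N+2$, and $\la_j=(1+j\al/6)\la$ for $j=1,2$. Suppose that
$$
\mathcal A=\sup_{t,x}\jap t^Ne^{\la(x-\si t)}n_\psi(t,x)\in(0,\infty).
$$
Choose a point $(t_0,x_0)$ where this function is at least $\mathcal A/2$, and put $n_0=n_\psi(t_0,x_0)$. Let $\mathcal S$ be a measurable set on which $n_\psi\le\delta$ and $n_g\le Kn_\psi^{1+\al}\omega$. Then the contribution of $\mathcal S$ to the right side of \eqref{green} is at most $C_{\la,N}\,\delta^{\al/2}n_0$. The constant is independent of $\si$ and $\delta$, and $C_{\la,0}\lesssim1/\la$ for $\la\ge1$.
\end{lem}

\begin{proof}
The choice of $(t_0,x_0)$ gives $n_\psi\lesssim n_0\jap\tau^Ne^{-\la X}$ everywhere. Since $n_\psi$ is bounded and $\al<2$,
$$
n_\psi^{1+\al/2}\lesssim n_0\jap\tau^{2N}\min\big(e^{-\la X},e^{-(1+\al/2)\la X}\big).
$$
Therefore, on $\mathcal S$,
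$$
\big(e^{\la_1X}+e^{\la_2X}\big)n_g\lesssim\delta^{\al/2}n_0\jap\tau^{2N}e^{-\al\la|X|/6}\,\omega .
$$
We integrate in $x$ by H\"older's inequality, with a bound that is uniform for $\la\ge1$. We then integrate in $\tau$. For $N=0$ the last integral is $\int|\tau|^{-1/2}\jap{\la_1^2\tau}^{-2}d\tau=C/\la_1$.
\end{proof}

\step{Step 3. Proof of Proposition \ref{Prig}.}
Let $\si=(v_1+w')/2$ and $\nu=(v_1-w')/2>0$. Then $\CC(w')=\{s_{\si,\nu}\ge0\}$, and \eqref{expdec} gives $n\lesssim e^{-\la_0s_{\si,\nu}}$ for some $\la_0>0$. Lemma \ref{raise} applies to $\psi=u$ and $g=-fu$, with $r=0$ and $\Lambda=\infty$.

Thus, for every $\la\ge1$, the function $e^{\la(x-\si t)}n$ is bounded and \eqref{green} is valid with the exponents $\la_1,\la_2$ of Lemma \ref{absorb}. Suppose that $u\not\equiv0$. We apply that lemma with $N=0$, $\mathcal S=\R^2$ and $\delta=\sup n$. It gives $0<n_0\le Cn_0/\la$, with $C$ independent of $\la$. This is impossible for large $\la$. \qed

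\step{Step 4. Proof of Proposition \ref{Pforce}.}
We first cut off the incoming wave. Take a smooth $\chi_0:\R\to[0,1]$ with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. Put
$$
\psi=\big[1-\chi_0(-t)\big(1-\chi_0(x-v_1t)\big)\big]u,\qquad\mathcal Z=\{t\le0,\ x\le v_1t+1\}.
$$
Outside $\mathcal Z$ we have $\psi=u$ and $g=-fu$. For $t\le-1$, $\psi$ and $g$ are supported in $\{x\ge v_1t\}$. So \eqref{I} gives
$$
\|\psi(t)\|_{H^1}+\|g(t)\|_{L^2}\lesssim e^{-\mu|t|}\qquad(t\le0).
$$
Let $\si\in(0,1]$, $s=s_{\si,\si/2}$ and $\Lambda=\mu/(|v_1|+2)$. On $\mathcal Z$ we have $s\le1+(|v_1|+\frac32)|t|$. Hence, for each $\la'\in(0,\Lambda)$,
\begin{equation}\label{Zest}
\int e^{\la's}n_g\mathbf 1_{\mathcal Z}\,dx\lesssim e^{-c|t|},\qquad\text{uniformly in }\si .
\end{equation}

Condition (F$_{\si/4}$) holds because $\si>0$, and $M_{\si/4}\to0$. Proposition \ref{Pexp} gives exponential decay on $\CC(\si/2)$. It follows that $n_\psi\lesssim e^{-\la_0s}$, with constants depending on $\si$. So Lemma \ref{raise} applies with $r=n_g\mathbf 1_{\mathcal Z}$.

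Now fix $\la=\Lambda/2$, which does not depend on $\si$, and fix $N\ge0$. The exponents of Lemma \ref{absorb} satisfy $\la_2<\Lambda$. Therefore \eqref{green} is valid, and
$$
\mathcal A_\si=\sup_{t,x}\jap t^Ne^{\la(x-\si t)}n_\psi(t,x)<\infty .
$$
We claim that $\mathcal A_\si$ is bounded uniformly in $\si\in(0,1]$. We may assume that $\mathcal A_\si>0$.

Choose $\delta>0$ with $C_{\la,N}\delta^{\al/2}\le\frac12$, and let $\mathcal S=\{n_\psi\le\delta\}\setminus\mathcal Z$. By the hypothesis $M_w\to0$, Lemma \ref{basic} and the decay of $\psi$ in the past, there is $T$ such that
$$
\{n_\psi>\delta\}\subset\{|t|\le T,\ x\le T\}\cup\{t\ge T,\ x\le wt\}.
$$
Since $w<0$, this inclusion and \eqref{Zest} give, for $j=1,2$,
$$
\int e^{\la_j(x-\si t)}n_g\mathbf 1_{\mathcal S^c}\,dx\lesssim e^{-c|t|},\qquad\text{uniformly in }\si .
$$
Let $(t_0,x_0)$ and $n_0$ be as in Lemma \ref{absorb}, and let $X_0=x_0-\si t_0$. Then \eqref{green} yields
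$$
n_0\le\tfrac12n_0+C\jap{t_0}^{-3N}\big(e^{-\la_1X_0}+e^{-\la_2X_0}\big).
$$
So $n_0\lesssim\jap{t_0}^{-3N}e^{-\la_jX_0}$ for $j=1$ or $j=2$. Since $n_0$ is bounded and $\frac13\le\la/\la_j\le1$,
$$
n_0\lesssim n_0^{\la/\la_j}\lesssim\jap{t_0}^{-N}e^{-\la X_0}.
$$
All these constants are independent of $\si$, so the claim is proved.

Letting $\si\to0$, we get $n(t,x)\le C_N\jap t^{-N}e^{-\la x}$ for $t\ge0$ and every $N$. With $\theta=\min(1,\mu/(2\la))$ we conclude that
$$
\int e^{-\mu|x|}|u|^{m+1}\lesssim\sup_x\big(e^{-\mu|x|/2}n^\theta\big)\lesssim\jap t^{-N\theta}.
$$
As $N$ is arbitrary, (F$_w$) holds. \qed

\section{Proof of Corollary B}\label{S5}

We use the coercivity of the energy near the ground state (Weinstein \cite{We}, together with the nondegeneracy of $Q$ \cite{Kw} if $d=2$). Let $E_1$ be the energy with $a\equiv1$, and let $\mathcal O=\{e^{i\Gamma}Q(\cdot-\rho)\}$. If $\|\phi\|_{L^2}=\|Q\|_{L^2}$ and $\phi$ is close enough to $\mathcal O$ in $H^1$, then
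$$
\operatorname{dist}_{H^1}(\phi,\mathcal O)^2\lesssim E_1[\phi]-E_1[Q].
$$
Let $u$ be a solution with the same mass as $S$ and with $E_a[u]=E_1[S]$. Put $D(t)=\operatorname{dist}_{H^1}(e^{-iv_0x/2}u(t),\mathcal O)$. Expanding $E_1[e^{-iv_0x/2}u]$, we find that whenever $D(t)$ is small,
\begin{equation}\label{coer}
cD(t)^2\le\frac1{m+1}\int(a(\ve x)-1)|u|^{m+1}-\frac{v_0}2\big(P[u(t)]-P[S]\big).
\end{equation}

\step{Step 1. The solution is incoming.}
We follow \cite[Appendix A]{Mu1}. By \eqref{dP} and \eqref{ainc}, $P[u(t)]\ge P[S]$. As $t\to-\infty$ we have $D(t)\to0$, and the closest element of $\mathcal O$ is centered at $(v_0t,0)+o(1)$. So \eqref{coer} gives $D^2\lesssim e^{-c|t|}+D^{m+1}$, and $D$ decays exponentially. Thus \eqref{I} holds whenever $v_1<v_0<v_2$. Theorem A gives the first assertion.

\step{Step 2. Position of an outgoing wave.}

\begin{lem}\label{position}
Let $u\not\equiv0$ be a bounded solution satisfying \eqref{I}, and suppose that $P[u(t)]\to Mv/2$ as $t\to+\infty$. Suppose also that $\||u(t_j)|-|W(\cdot-\rho_j)|\|_{L^2}\to0$ for some $W\in L^2$ and $t_j\to+\infty$. Then the first coordinate $r_j$ of $\rho_j$ satisfies $r_j/t_j\to v$.
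\end{lem}

\begin{proof}
Since $\frac d{dt}\int x|u|^2=2P[u]$, we have $\int x|u(t)|^2=Mvt+o(t)$. Lemma \ref{basic}(3) gives $|r_j|\lesssim t_j$. The mass of $u(t_j)$ in $\{|x-r_j|>\sqrt{t_j}\}$ tends to zero. By Cauchy--Schwarz and Lemma \ref{basic}(3), $\int(x-r_j)|u(t_j)|^2=o(t_j)$.
\end{proof}

Suppose that \eqref{defect} fails along a sequence $t_j\to+\infty$. Then $P[u(t_j)]\to Mv/2$. The momentum is monotone, so this limit holds along all times. By Lemma \ref{position}, $\int_{x<wt_j}|u(t_j)|^2\to0$ for $v_0<w<v$. This contradicts Step 1. \qed

\section{Proof of Theorem C}\label{S6}

\step{Step 1. Velocity and scaling.}
By \eqref{pure} and Lemma \ref{position}, $\rho(t)/t\to v$. So the mass outside $\{|x-vt|\le\eta t\}$ tends to zero for every $\eta>0$, and Theorem A forces $v=v_0$. The ratio of energy to mass of the outgoing soliton is
$$
\frac{v_0^2}8-\frac{5-m}{2(m+3)}\,c_+ .
$$
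The conservation laws give $c_+=1$, and then $A=1$. Hence $a(+\infty)=1$ and $|a(x)-1|\lesssim e^{-\mu|x|}$.

\step{Step 2. Exponential convergence.}
Take $v_1=v_0/2$ and $v_2=3v_0/2$, and apply \eqref{summary} to $u$ and to its reflection. This gives
\begin{equation}\label{outside}
|u(t,x)|\lesssim e^{-c(|t|+|x|)}\qquad\text{for }|x-v_0t|\ge v_0|t|/2 .
\end{equation}
It follows that $\int(|a-1|+|a'|)|u|^{m+1}\lesssim e^{-ct}$ for $t\ge0$. By \eqref{dP} and \eqref{pure}, $P[u(t)]-P[S]=O(e^{-ct})$. Then \eqref{coer} provides functions $r(t)=o(t)$ and $\Theta(t)$ such that
$$
\|u(t)-e^{i\Theta(t)}S(t,\cdot-r(t))\|_{H^1}\lesssim e^{-ct}.
$$
With $r$ and $\Theta$ frozen at time $t$, this soliton solves \eqref{aNLS} on $[t,t+1]$ up to an error $O(e^{-ct})$ in $L^2$. Since $u$ is bounded, Gronwall's inequality in $L^2$ shows that $r$ and $e^{i\Theta}$ vary by $O(e^{-ct})$ on $[t,t+1]$. So both converge exponentially.

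Now pass to the Galilean frame with velocity $v_0$. The coefficient becomes $\tilde a=a(x+v_0t)$. The transformed solution $\tilde u$ converges exponentially in $H^1$, as $t\to\pm\infty$, to
$$
S_-=e^{it}Q(x),\qquad S_+=e^{it+i\Theta_+}Q(x-r_+),
$$
for some $\Theta_+,r_+\in\R$.

\step{Step 3. Position and phase.}
Let $\chi_0$ be as in Section \ref{S4}, and put $\psi=\tilde u-(1-\chi_0(t))S_--\chi_0(t)S_+$. Then $i\psi_t+\psi_{xx}=g_0+g_1$, where $g_0=-i\chi_0'(t)(S_+-S_-)$ and
$$
|g_1|\lesssim|\psi|^m+e^{-(m-1)|x|}|\psi|+\big(|\tilde a-1|+\mathbf 1_{[0,1]}(t)\big)e^{-m|x|}.
$$
Say that a function has \emph{rate $\la$} if it is $O(e^{-\la x_+-c|t|})$ for some $c>0$. By Step 2, $\psi$ has some positive rate. The function $g_0$ has rate $1$. For all small $\eta>0$ we have $|\tilde a-1|\lesssim e^{\eta|x|-\eta v_0|t|}$. So if $\psi$ has rate $\la<1$, then $g_1$ has rate $m\la$.

By Lemma \ref{linear}(1), with $\si=0$ and $\nu$ small, $\psi$ then has every rate below $\min(1,m\la)$. Iterating, we see that $\psi$ has every rate below $1$. Hence $g_1$ has some rate larger than $1$, and $\iint e^{\la x-i\la^2t}g_1$ stays bounded as $\la\uparrow1$. By Lemma \ref{linear}(3), the same is true of
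$$
\iint e^{\la x-i\la^2t}g_0=-i\big(e^{i\Theta_++\la r_+}-1\big)\int\chi_0'(t)e^{i(1-\la^2)t}dt\int e^{\la x}Q(x)\,dx .
$$
As $\la\uparrow1$, the time integral tends to $1$. The space integral tends to infinity, because $Q(x)\sim Ce^{-x}$ as $x\to+\infty$. Therefore $e^{i\Theta_++r_+}=1$, that is, $S_+=S_-$.

\step{Step 4. The case $a\le1$.}
Let $V(t)=2P[u(t)]/M$ be the velocity of the center of mass. The difference $u-S$ decays exponentially at both ends. With Lemma \ref{basic}(3), this gives $\int(x-v_0t)|u|^2\to0$ as $t\to\pm\infty$. Hence
\begin{equation}\label{delay}
\int_\R(V(t)-v_0)\,dt=0 .
\end{equation}
Put $\phi=e^{-iVx/2}u$. Conservation of energy reads
$$
\frac M8\big(v_0^2-V^2\big)=\big(E_1[\phi]-E_1[Q]\big)+\frac1{m+1}\int(1-a)|u|^{m+1}.
$$
The minimizers of $E_1$ at mass $M$ are exactly the elements of $\mathcal O$ \cite{CL}. So both terms on the right are nonnegative, and $V\le v_0$. By \eqref{delay}, $V\equiv v_0$ and both terms vanish. Then $\phi\in\mathcal O$, so $u$ has no zeros, and $a\equiv1$. \qed

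\end{document}
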